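\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[The anisotropic Lions threshold via one velocity component]{Global regularity up to the anisotropic Lions threshold via one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Navier-Stokes equations with the dissipation $(-\Delta_h)^\beta+|\pa_3|^{2\alpha}$ have global smooth solutions, for all smooth data and forces, whenever
\[
\frac1\beta+\frac1{2\alpha}+\frac1{\max\{\alpha,\beta\}}\le 2 .
\]
This is the whole range in which the energy is not supercritical, and a double logarithmic weakening is also allowed. The condition reduces to Lions' exponent $5/4$ when $\alpha=\beta$. It admits every $\beta>1/2$, so the dissipation may be weaker than the Laplacian in two of the three directions. The mechanism is that the energy, though supercritical for the horizontal velocity, imposes a scaling invariant Serrin condition on the vertical one.
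\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes system in $\R^3$ with a general dissipation,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_t u+Lu+u\cdot\na u+\na\pi=f,\\
\operatorname{div}u=0,\\
u(x,0)=u_0 .
\end{array}\right.
\end{equation}
Here $u=(u_h,u_3)$ is the velocity, $\pi$ is the pressure, $f$ is a given force, and $L$ is a Fourier multiplier with symbol $m(\xi)\ge0$. We write $x=(x_h,x_3)$ and $\xi=(\xi_h,\xi_3)$.

For $L=-\Delta$, Leray \cite{Leray} constructed global weak solutions, and their regularity for $f=0$ is open. A finite-time blow-up with a smooth force was announced in 2026 \cite{OAI}; see also Lei and Ren \cite{LR}. One is thus led to ask how much dissipation prevents singularities. Lions \cite{Lions} proved global regularity for $L=(-\Delta)^\gamma$ with $\gamma\ge5/4$. Tao \cite{Tao1} and Barbato, Morandin and Romito \cite{BMR} weakened this operator by logarithms. Colombo and Haffter \cite{CH} lowered $\gamma$ by an amount that depends on the size of the data. Tao's averaged model \cite{Tao2} indicates that energy methods alone cannot cross a supercritical gap of power type.

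One may instead weaken the dissipation in some directions only. Yang, Jiu and Wu \cite{YJW} showed that each component needs the order $5/2$ in just two directions. The basic operator with different orders in different directions is
\begin{equation}\label{model}
L_{\alpha,\beta}=(-\Delta_h)^\beta+|\pa_3|^{2\alpha},\qquad \alpha,\beta>0 .
\end{equation}
For this operator, a direct $H^1$ estimate closes if
\begin{equation}\label{classical}
\frac2\beta+\frac1{2\alpha}\le2 ,
\end{equation}
which forces $\beta>1$ however large $\alpha$ is. The closest work outside \eqref{classical} that we know of is that of T.~Zhang \cite{Zhang}, on the horizontal Laplacian $\beta=1$ with $\alpha\ge3/2$.

Scaling suggests a much larger range. On the time scale $\tau\ll1$, the operator \eqref{model} acts on horizontal lengths $\tau^{1/(2\beta)}$ and on vertical lengths $\tau^{1/(2\alpha)}$. A flow that crosses a box of these dimensions in time $\tau$ has
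\begin{equation}\label{scaling}
\|u_h\|_{L^2}^2\sim\tau^{\frac2\beta+\frac1{2\alpha}-2},\qquad
\|u_3\|_{L^2}^2\sim\tau^{\frac1\beta+\frac3{2\alpha}-2}.
\end{equation}
Its total energy stays away from zero as $\tau\to0$ exactly when
\begin{equation}\label{threshold}
\frac1\beta+\frac1{2\alpha}+\frac1{\max\{\alpha,\beta\}}\le2 .
\end{equation}
The anisotropic form of Lions' problem is to decide whether \eqref{threshold} implies global regularity. When \eqref{threshold} holds and \eqref{classical} fails, two of the three velocity components are supercritical by a power. To our knowledge the problem was open, and no global result was known for any $\beta<1$.

Our approach comes from the regularity criteria via one velocity component, which began with Neustupa and Penel \cite{NP}. Chemin and Zhang \cite{CZ} and Han, Lei, Li and Zhao \cite{HLLZ} obtained scaling invariant criteria in Sobolev spaces. Chae and Wolf \cite{CW} reached the range $u_3\in L^q_tL^p_x$ with $2/q+3/p<1$. Wang, Wu and Zhang \cite{WWZ} reached the equality, with $L^{q,1}$ in place of $L^q$; see \cite{CCZ} for a recent use of their method. The idea of \cite{CW,WWZ} is to integrate over horizontal planes. The two-dimensional nonlinearity then disappears, and each remaining term carries the factor $u_3$. In those works the bound on $u_3$ is a hypothesis. By \eqref{scaling}, under \eqref{threshold} with $\alpha\geq\beta$ the energy supplies such a bound for free.

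We set $H^\infty=\bigcap_kH^k(\R^3)$ and
\[
g(r)=\big(\log\log(16+r)\big)^{1/4}.
\]
Our main result is the following.

\begin{theorem}\label{thm1}
Let $\alpha,\beta>0$ satisfy \eqref{threshold}. Let $m\ge0$ be continuous, even and of at most polynomial growth, and suppose that for some $c>0$
\begin{equation}\label{symbol}
1+m(\xi)\ge c\,\frac{|\xi_h|^{2\beta}+|\xi_3|^{2\alpha}}{g(|\xi|)^2}.
\end{equation}
Then for every divergence-free $u_0\in H^\infty$ and every $f\in C([0,\infty);H^\infty)$, the system \eqref{NS} has a unique solution $u\in C^1([0,\infty);H^\infty)$.
\end{theorem}

\begin{remark}
For $\alpha\ge\beta$, the boundary of \eqref{threshold} is the curve
\begin{equation}\label{curve}
\frac1\beta+\frac3{2\alpha}=2,\qquad \frac12<\beta\le\frac54 .
\end{equation}
It starts at Lions' point $(\alpha,\beta)=(\frac54,\frac54)$, passes through $(\frac32,1)$, and continues to $\beta\to\frac12$. For example, Theorem \ref{thm1} applies to
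\[
L=(-\Delta_h)^{4/5}+\pa_3^4 .
\]
For this operator the set $\{m\le N\}$ has volume comparable to $N^{3/2}$, as it does for the ordinary Laplacian.
\end{remark}

\begin{remark}
We do not claim as new the range \eqref{classical}, or the case $\beta=1$ without the factor $g$. The new part is the rest of the region \eqref{threshold}, together with the weakening by $g$. The theorem does not lower the isotropic exponent $5/4$, and we do not prove blow-up when \eqref{threshold} fails.
\end{remark}

The main step is an a priori bound for the horizontal gradient of the horizontal velocity.

\begin{theorem}\label{thm2}
Assume \eqref{curve}, and let $m$, $u_0$, $f$ be as in Theorem \ref{thm1}. Let $T<\infty$, and let $u\in C^1([0,T);H^\infty)$ solve \eqref{NS}. Then
\[
\sup_{0\le t<T}\|\na_hu_h(t)\|_{L^2}^2+\int_0^T\|L^{1/2}\na_hu_h\|_{L^2}^2\,dt\le C,
\]
where $C$ depends only on $\alpha$, $c$, $T$, $\|u_0\|_{L^2}$, $\|\na_hu_{0,h}\|_{L^2}$ and $\|f\|_{L^1(0,T;H^1)}$.
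\end{theorem}

Several tools in the proof are borrowed. The unknowns $\pa_1u_2-\pa_2u_1$ and $\pa_3u_3$ are those of \cite{CZ}. The logarithmic estimate is of Brezis-Gallou\"et type \cite{BG}, and logarithms enter in a similar way in \cite{CGZ,HLLZ}. The splitting at a frequency that depends on the solution follows \cite{Tao1}.

\section{An intuitive derivation of the threshold}

This section is motivation only and is not used in the proofs. Take $L=L_{\alpha,\beta}$ with $\alpha\ge\beta$, and $f=0$. As in \cite{WWZ}, consider the energy of a horizontal plane,
\[
U(t,x_3)=\int_{\R^2}|u|^2dx_h .
\]
It satisfies
\[
\frac12\pa_tU+\int_{\R^2}u\cdot Lu\,dx_h=-\pa_3\int_{\R^2}u_3\Big(\frac{|u|^2}2+\pi\Big)dx_h .
\]
The toy equation of \cite{WWZ} becomes
\[
\pa_tU+|\pa_3|^{2\alpha}U=-\pa_3\int_{\R^2}u_3|u|^2dx_h .
\]
The one-dimensional kernel of $e^{-t|\pa_3|^{2\alpha}}$ gives
\[
\|U(t)\|_{L^\infty}\le C\|U(0)\|_{L^\infty}
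+C\int_0^t(t-s)^{-\frac1{2\alpha}}\|u_3(s)\|_{L^\infty}\|U(s)\|_{L^\infty}ds .
\]
So $U$ stays bounded if $u_3\in L^{q,1}_tL^\infty_x$ with $\frac1q=1-\frac1{2\alpha}$. The spaces $L^q_tL^p_x$ with the same anisotropic scaling are those with
\[
\frac1q+\frac1p\Big(\frac1\beta+\frac1{2\alpha}\Big)=1-\frac1{2\alpha}.
\]
For $\alpha=\beta=1$ this is Serrin's relation. The energy space $(q,p)=(\infty,2)$ satisfies it precisely on the curve \eqref{curve}. On that curve, therefore, the energy inequality is itself a scaling invariant Serrin condition on $u_3$.

The kernel argument cannot be made rigorous as it stands. For $\alpha>1$ the vertical kernel changes sign, so it is not an admissible weight in an energy inequality. Moreover, for $\beta<1$ a bound on $U$ would not control even the two-dimensional dynamics.

We keep the reduction to planes and change the quantity. The vertical vorticity $\omega=\pa_1u_2-\pa_2u_1$ satisfies
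\begin{align*}
\frac12\pa_t\int_{\R^2}\omega^2dx_h+\int_{\R^2}\omega L\omega\,dx_h
={}&-\frac12\pa_3\int_{\R^2}u_3\omega^2dx_h+\int_{\R^2}\pa_3u_3\,\omega^2dx_h\\
&+\int_{\R^2}\omega\,(\pa_3u_1\pa_2u_3-\pa_3u_2\pa_1u_3)\,dx_h .
\end{align*}
Again every term on the right contains $u_3$. For the flow in \eqref{scaling} we have $\|\omega\|_{L^2}^2\sim\tau^{-1/\alpha}$ on the curve \eqref{curve}. This norm is subcritical, so the kernel can be replaced by the constant weight. The price is the last integral, in which the shear $\pa_3u_h$ is needed in $L^\infty(\R^2)$ but is controlled only in $\dot H^1(\R^2)$. This costs the square root of a logarithm, which Gronwall's inequality can afford.

\section{Horizontal enstrophy estimates}

If \eqref{threshold} is strict, we multiply $\alpha$ and $\beta$ by a common factor less than one. This preserves \eqref{symbol} with a smaller $c$. So we assume equality in \eqref{threshold} from now on. Put
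\[
\mu=\frac\beta\alpha,\qquad \kappa=\min\{\mu,1\},\qquad Q=2+\mu,\qquad \sigma=\frac Q4,\qquad \varepsilon=\frac\kappa{20}.
\]
The equality in \eqref{threshold} reads
\begin{equation}\label{exponents}
2\beta=\frac Q2+\kappa .
\end{equation}
In particular $\kappa<\beta<Q/2$ and $\sigma<\beta$.

Let $\lambda(\xi)=1+|\xi_h|+|\xi_3|^{1/\mu}$. With the unitary Fourier transform, define
\[
\|v\|_r=\|\lambda^r\hat v\|_{L^2},\qquad \|v\|_D^2=\|v\|_0^2+\|L^{1/2}v\|_0^2 .
\]
For $R\ge16$, let $S_R$ be the Fourier projection onto $\{\lambda\le R\}$, and let $T_R=I-S_R$. By \eqref{symbol} we have $\lambda^{2\beta}\le Cg(\lambda)^2(1+m)$. Hence
\begin{equation}\label{basic}
\begin{gathered}
\|S_Rv\|_\beta\le Cg(R)\|v\|_D,\qquad \|T_Rv\|_r\le R^{-\varepsilon}\|v\|_{r+\varepsilon},\\
\|v\|_r\le C_r\|v\|_D\quad\text{for }r<\beta .
\end{gathered}
\end{equation}
H\"older's inequality gives $\|v\|_{\theta r}\le\|v\|_0^{1-\theta}\|v\|_r^\theta$ for $0\le\theta\le1$. As a consequence,
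\begin{equation}\label{three}
\|v\|_{r_1}\|v\|_{r_2}\|v\|_{r_3}\le C\|v\|_0\|v\|_D^2
\quad\text{if }0\le r_i<\beta\text{ and }r_1+r_2+r_3<2\beta .
\end{equation}
To see this, choose $\beta'<\beta$ with $r_i\le\beta'$ and $r_1+r_2+r_3\le2\beta'$. Interpolate each factor between $\|v\|_0$ and $\|v\|_{\beta'}$, and use $\|v\|_0\le\|v\|_{\beta'}\le C\|v\|_D$.

Let $u\in C^1([0,T);H^\infty)$ solve \eqref{NS}, with $T<\infty$. After changing the pressure we may assume $\operatorname{div}f=0$. The energy identity gives
\begin{equation}\label{energy}
A:=\sup_{t<T}\|u(t)\|_0<\infty,\qquad \int_0^TE(t)^2dt<\infty,\quad\text{where }E=\|u\|_D .
\end{equation}
Both quantities are bounded in terms of $T$, $\|u_0\|_0$ and $\|f\|_{L^1_tL^2_x}$. Constants $C$ may depend on $\alpha,\beta,c,A$, but never on $t$ or $R$. Set
\[
G=\na_hu_h,\qquad \omega=\pa_1u_2-\pa_2u_1,\qquad \delta=\pa_3u_3=-\operatorname{div}_hu_h,
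\]
\[
X=16+A^2+\|G\|_0^2,\qquad Y=\|G\|_D^2 .
\]
Note that
\begin{equation}\label{hodge}
|\hat G|^2=|\xi_h|^2|\hat u_h|^2=|\hat\omega|^2+|\hat\delta|^2 .
\end{equation}
Differentiating \eqref{NS}, we obtain
\begin{align*}
(\pa_t+u\cdot\na+L)\,\omega&=\delta\omega+\pa_3u_1\pa_2u_3-\pa_3u_2\pa_1u_3+\pa_1f_2-\pa_2f_1,\\
(\pa_t+u\cdot\na+L)\,\delta&=-\delta^2-\pa_3u_h\cdot\na_hu_3-\pa_3^2\pi+\pa_3f_3 .
\end{align*}
Multiply these equations by $\omega$ and $\delta$, integrate over $\R^3$, and use \eqref{hodge}. This gives
\begin{equation}\label{identity}
\frac12X'+Y\le X+2\|f\|_{H^1}X^{1/2}+I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=\int\delta\,(\omega^2-\delta^2)\,dx,\\
I_2&=\int\omega\,(\pa_3u_1\pa_2u_3-\pa_3u_2\pa_1u_3)\,dx-\int\delta\,\pa_3u_h\cdot\na_hu_3\,dx,\\
I_3&=-\int\delta\,\pa_3^2\pi\,dx .
\end{align*}
We now estimate these three terms.

\subsection{Estimates for the nonlinear terms}

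The first lemma holds for every $\mu>0$.

\begin{lemma}\label{lem:stretch}
Let $V\in H^\infty$ be vector valued, and let $a_1,a_2,a_3$ satisfy
\[
|\hat a_1|+|\hat a_2|+|\hat a_3|\le C|\hat V|,\qquad |\hat a_1|\le C\lambda^\kappa|\hat u| .
\]
Then for all $R\ge16$,
\[
\int|a_1a_2a_3|\,dx\le Cg(R)^2E\,\|V\|_D\|V\|_0+CR^{-\varepsilon}\|V\|_0\|V\|_D^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{exponents}, the numbers $\beta-\kappa$ and $\beta$ lie in $(0,Q/2)$ and have sum $Q/2$. H\"older's inequality, \eqref{emb2} and \eqref{basic} give
\begin{align*}
\int|S_Ra_1\,S_Ra_2\,a_3|\,dx
&\le C\|S_Ra_1\|_{\beta-\kappa}\|S_Ra_2\|_\beta\|a_3\|_0\\
&\le C\|S_Ru\|_\beta\|S_RV\|_\beta\|V\|_0
\le Cg(R)^2E\,\|V\|_D\|V\|_0 .
\end{align*}
In the two remaining terms we put each factor in $L^3$. By \eqref{emb2} and \eqref{basic},
\[
\int\big(|T_Ra_1\,a_2\,a_3|+|S_Ra_1\,T_Ra_2\,a_3|\big)dx\le CR^{-\varepsilon}\|V\|_{Q/6+\varepsilon}^3 .
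\]
Since $3(Q/6+\varepsilon)=2\beta-\kappa+3\varepsilon<2\beta$, the estimate \eqref{three} applies.
\end{proof}

In the rest of this section we assume \eqref{curve}. Thus
\[
0<\mu\le1,\qquad \kappa=\mu,\qquad \beta=\frac12+\frac{3\mu}4,\qquad \sigma=\frac12+\frac\mu4 .
\]
Put $\theta=\sigma/\beta\in(0,1)$ and
\begin{align*}
B(R)={}&g(R)^2\Big(\sqrt{\log R}\;EX^{\frac12}Y^{\frac12}+E^{2-\theta}X^{\frac{1-\theta}2}Y^{\frac\theta2}\Big)\\
&+R^{-\varepsilon}X^{\frac12}(E^2+Y).
\end{align*}
We have $|\hat\delta|\le\lambda^\mu|\hat u_3|$, so Lemma \ref{lem:stretch} applies with $V=G$ and $a_1=\delta$. It gives
\begin{equation}\label{I1}
|I_1|\le CB(R).
\end{equation}

The terms in $I_2$ contain the shear $\pa_3u_h$ and the gradient $\na_hu_3$, neither of which is controlled by $X$. They are treated plane by plane.

\begin{lemma}\label{lem:couple}
Let $i,j\in\{1,2\}$, and let $\phi$ satisfy $|\hat\phi|\le C|\hat G|$. Then for all $R\ge16$,
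\[
\Big|\int\pa_3u_i\,\pa_ju_3\,\phi\,dx\Big|\le CB(R).
\]
\end{lemma}

\begin{proof}
Define $J(v,w,\varphi)=\int\pa_3v\,\pa_jw\,\varphi\,dx$. Then
\begin{equation}\label{split}
\begin{split}
J(u_i,u_3,\phi)={}&J(S_Ru_i,S_Ru_3,S_R\phi)+J(T_Ru_i,u_3,\phi)\\
&+J(S_Ru_i,T_Ru_3,\phi)+J(S_Ru_i,S_Ru_3,T_R\phi).
\end{split}
\end{equation}
The subscripts $h$ and $v$ denote norms in $x_h$ and in $x_3$. On each horizontal plane, Plancherel's theorem gives
\begin{equation}\label{dual}
\Big|\int_{\R^2}F\,\pa_jw\,\varphi\,dx_h\Big|\le\|w\|_{\dot H^{1-s}_h}\|F\varphi\|_{\dot H^s_h},\qquad 0\le s\le1 .
\end{equation}

We begin with the last three terms of \eqref{split}. The exponents $1-\mu/4$ and $\sigma$ lie in $(0,1)$ and have sum $3/2$. So \eqref{dual} with $s=1/2$ and \eqref{prod1} give
\[
\Big|\int_{\R^2}F\,\pa_jw\,\varphi\,dx_h\Big|\le C\big(\|F\|_{L^2_h}+\|\na_hF\|_{L^2_h}\big)\|w\|_{\dot H^{1/2}_h}\|\varphi\|_{\dot H^\sigma_h}.
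\]
Take $F=\pa_3v$ and integrate in $x_3$, placing the three factors in $L^2$, $L^\infty$ and $L^2$. By \eqref{emb3} and $|\xi_3|\le\lambda^\mu$,
\begin{equation}\label{sub}
|J(v,w,\varphi)|\le C\big(\|v\|_\mu+\|\na_hv\|_\mu\big)\big(\|w\|_{1/2}+\|\pa_3w\|_{1/2}\big)\|\varphi\|_\sigma .
\end{equation}
Let $V=(u,G)$. The Fourier transforms of $u_i$, $\na_hu_i$, $u_3$, $\pa_3u_3$ and $\phi$ are all bounded by $C|\hat V|$. By \eqref{sub} and \eqref{basic}, each of the last three terms of \eqref{split} is at most
\[
CR^{-\varepsilon}\|V\|_{\mu+\varepsilon}\|V\|_{1/2+\varepsilon}\|V\|_{\sigma+\varepsilon}.
\]
Each of these indices is less than $\beta$, and their sum is $2\beta-\mu/4+3\mu/20<2\beta$. By \eqref{three}, these terms are bounded by
\begin{equation}\label{high}
CR^{-\varepsilon}X^{1/2}(E^2+Y).
\end{equation}

We turn to the first term of \eqref{split}. Put $w=S_Ru_3$ and $\varphi=S_R\phi$. Write $\pa_3S_Ru_i=F_0+F_1$, where $F_0$ has horizontal frequencies $|\xi_h|\le1$ and $F_1$ has horizontal frequencies $1<|\xi_h|\le R$. Let $\mathcal F_h$ be the horizontal Fourier transform. On each plane, the Cauchy-Schwarz inequality gives
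\begin{align}
\|\mathcal F_hF_0\|_{L^1(\R^2)}+\|\na_hF_0\|_{L^2_h}&\le C\|F_0\|_{L^2_h},\label{F0}\\
\|\mathcal F_hF_1\|_{L^1(\R^2)}+\|\na_hF_1\|_{L^2_h}&\le C\sqrt{\log R}\,\|\na_hF_1\|_{L^2_h}.\label{F1}
\end{align}

For $F_0$ we use \eqref{dual} and \eqref{prod2} with $s=1/2$, together with \eqref{F0}. H\"older's inequality in $x_3$ and \eqref{emb1} then give
\begin{align*}
\Big|\int F_0\,\pa_jw\,\varphi\,dx\Big|
&\le C\|F_0\|_{L^2}\|w\|_{L^4_v\dot H^{1/2}_h}\|\varphi\|_{L^4_v\dot H^{1/2}_h}\\
&\le C\|S_Ru\|_\mu\|S_Ru\|_\sigma\|S_RG\|_\sigma .
\end{align*}
We have $\mu,\sigma\le\beta$ and $\mu+\sigma=(2-\theta)\beta$. Interpolation and \eqref{basic} yield
\[
\|S_Ru\|_\mu\|S_Ru\|_\sigma\le CA^\theta\big(g(R)E\big)^{2-\theta},\qquad
\|S_RG\|_\sigma\le CX^{\frac{1-\theta}2}\big(g(R)Y^{\frac12}\big)^\theta .
\]
Therefore
\begin{equation}\label{low0}
\Big|\int F_0\,\pa_jw\,\varphi\,dx\Big|\le Cg(R)^2E^{2-\theta}X^{\frac{1-\theta}2}Y^{\frac\theta2}.
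\end{equation}

For $F_1$ we choose
\[
s=\frac{1-\mu}2\in\Big[0,\frac12\Big),\qquad\text{so that}\qquad 1-s+\frac\mu4=\beta,\qquad \frac{5\mu}4+s=\beta .
\]
By \eqref{dual}, \eqref{prod2}, \eqref{F1} and \eqref{emb1},
\begin{align*}
\Big|\int F_1\,\pa_jw\,\varphi\,dx\Big|
&\le C\sqrt{\log R}\;\|\na_hF_1\|_{L^4_vL^2_h}\|w\|_{L^4_v\dot H^{1-s}_h}\|\varphi\|_{L^2_v\dot H^s_h}\\
&\le C\sqrt{\log R}\;\|S_RG\|_{5\mu/4}\|S_Ru_3\|_\beta\|S_RG\|_s .
\end{align*}
The norm of $u_3$ here is exactly the one supplied by the energy. Since $5\mu/4+s=\beta$, interpolation gives $\|S_RG\|_{5\mu/4}\|S_RG\|_s\le\|G\|_0\|S_RG\|_\beta$. Hence
\begin{equation}\label{low1}
\Big|\int F_1\,\pa_jw\,\varphi\,dx\Big|\le Cg(R)^2\sqrt{\log R}\;EX^{\frac12}Y^{\frac12}.
\end{equation}
The lemma follows from \eqref{high}, \eqref{low0} and \eqref{low1}.
\end{proof}

Taking $\phi=\omega$ and $\phi=\delta$, we obtain
\begin{equation}\label{I2}
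|I_2|\le CB(R).
\end{equation}

\subsection{Estimate for the pressure}

The pressure term has the same structure as $I_1$ and $I_2$.

\begin{lemma}\label{lem:pressure}
For all $R\ge16$ we have $|I_3|\le CB(R)$.
\end{lemma}

\begin{proof}
The divergence of \eqref{NS} is
\[
-\Delta\pi=\sum_{i,j=1}^2\pa_iu_j\,\pa_ju_i+\delta^2+2\,\pa_3u_h\cdot\na_hu_3 .
\]
Let $\phi=\pa_3^2\Delta^{-1}\delta$. Then $|\hat\phi|\le|\hat\delta|\le\min\{|\hat G|,\lambda^\mu|\hat u_3|\}$, and
\[
I_3=\int\phi\,\Big(\sum_{i,j=1}^2\pa_iu_j\,\pa_ju_i+\delta^2\Big)dx+2\int\phi\,\pa_3u_h\cdot\na_hu_3\,dx .
\]
The first integral is bounded by Lemma \ref{lem:stretch} with $V=G$ and $a_1=\phi$. The second is bounded by Lemma \ref{lem:couple}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{I1}, \eqref{I2} and Lemma \ref{lem:pressure}, there is $C_0\ge1$ such that
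\[
|I_1|+|I_2|+|I_3|\le C_0B(R)\qquad\text{for all }t<T\text{ and }R\ge16 .
\]
At each time we choose
\[
R=\big(4C_0X^{1/2}\big)^{1/\varepsilon}\geq16 .
\]
The last term of $C_0B(R)$ is then $\frac14(E^2+Y)$. Moreover,
\[
\log R\le C\log X,\qquad g(R)^4\le C\log\log X .
\]
For the other two terms, Young's inequality gives
\begin{align*}
C_0g(R)^2\sqrt{\log R}\;EX^{\frac12}Y^{\frac12}&\le\frac Y4+Cg(R)^4(\log R)\,E^2X,\\
C_0g(R)^2E^{2-\theta}X^{\frac{1-\theta}2}Y^{\frac\theta2}&\le\frac Y4+Cg(R)^{\frac4{2-\theta}}E^2X^{\frac{1-\theta}{2-\theta}}
\le\frac Y4+Cg(R)^4E^2X .
\end{align*}
Inserting these bounds in \eqref{identity}, we arrive at
\begin{equation}\label{ode}
X'+\frac Y2\le C\big(1+E^2+\|f\|_{H^1}\big)\,X\log X\,\log\log X .
\end{equation}
It follows that
\[
\frac d{dt}\log\log\log X\le C\big(1+E^2+\|f\|_{H^1}\big).
\]
By \eqref{energy}, $X$ is bounded on $[0,T)$. Integrating \eqref{ode} then bounds $\int_0^TY\,dt$.
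\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The operator $L$ is nonnegative and commutes with derivatives and Fourier truncations. The classical energy method for the Euler equations \cite[Chapter 3]{MB} therefore applies to \eqref{NS}. It gives a unique maximal solution $u\in C^1([0,T);H^\infty)$, and if $T<\infty$ then $\|u(t)\|_{H^3}$ is unbounded on $[0,T)$. We suppose that $T<\infty$ and derive a contradiction.

For $k=1,2,3$, put $Z_k=16+\|\na^ku\|_0^2$. Applying $\na^k$ to \eqref{NS} and using $\operatorname{div}u=0$, we get
\begin{equation}\label{Zk}
\frac12Z_k'+\|\na^ku\|_D^2\le\big(1+\|f\|_{H^k}\big)Z_k+N_k,
\end{equation}
where
\begin{gather*}
N_1=\Big|\sum_{i,j,l=1}^3\int\pa_lu_j\,\pa_ju_i\,\pa_lu_i\,dx\Big|,\qquad
N_2\le C\int|\na u||\na^2u|^2dx,\\
N_3\le C\int\big(|\na u||\na^3u|^2+|\na^2u|^2|\na^3u|\big)dx .
\end{gather*}
Among the indices $i,j,l$, either two are horizontal or two equal $3$. The three factors in $N_1$ correspond to the three pairs of these indices. So each term of $N_1$ has a factor which is an entry of $G$ or equals $\delta$. In particular,
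\[
N_1\le C\int|G||\na u|^2dx .
\]
Also, since $\sigma=Q/4<\beta$, the bounds \eqref{emb2} and \eqref{basic} give
\begin{equation}\label{L4}
\|v\|_{L^4}\le C\|v\|_D .
\end{equation}

We first show that
\begin{equation}\label{H1}
\sup_{t<T}Z_1+\int_0^T\|\na u\|_D^2\,dt<\infty .
\end{equation}
If $\mu\le1$, then \eqref{L4} yields
\[
N_1\le C\|G\|_{L^4}\|\na u\|_{L^4}\|\na u\|_{L^2}\le\frac12\|\na u\|_D^2+CYZ_1 .
\]
By Theorem \ref{thm2}, $Y$ is integrable on $(0,T)$, and Gronwall's inequality gives \eqref{H1}.

If $\mu>1$, then $\kappa=1$ and $|\hat G|\le\lambda^\kappa|\hat u|$. We apply Lemma \ref{lem:stretch} to each term of $N_1$, with $V=\na u$ and with $a_1$ the factor from $G$. For some $C_1\ge1$ this gives
\[
N_1\le C_1g(R)^2E\,\|\na u\|_DZ_1^{1/2}+C_1R^{-\varepsilon}Z_1^{1/2}\|\na u\|_D^2 .
\]
Choosing $R=(4C_1Z_1^{1/2})^{1/\varepsilon}$ and using Young's inequality, we obtain
\[
Z_1'+\|\na u\|_D^2\le C\big(1+E^2+\|f\|_{H^1}\big)Z_1\log\log Z_1 .
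\]
By \eqref{energy}, this again implies \eqref{H1}.

Finally, \eqref{L4} gives
\begin{align*}
N_2&\le\frac12\|\na^2u\|_D^2+C\|\na u\|_D^2\,Z_2,\\
N_3&\le\frac12\|\na^3u\|_D^2+C\big(\|\na u\|_D^2+\|\na^2u\|_D^2\big)Z_3 .
\end{align*}
By \eqref{H1} and Gronwall's inequality in \eqref{Zk} with $k=2$, the function $Z_2$ is bounded and $\|\na^2u\|_D^2$ is integrable. The same argument with $k=3$ shows that $Z_3$ is bounded. Thus $u$ is bounded in $H^3$ on $[0,T)$, which is the desired contradiction.
\end{proof}

\appendix
\section{}

\begin{lemma}
Let $v\in H^\infty(\R^3)$, $t\ge0$, $2\le p<\infty$ and $\rho=\frac12-\frac1p$. Then
\begin{align}
\|v\|_{L^p_v\dot H^t_h}&\le C\|v\|_{t+\mu\rho},\label{emb1}\\
\|v\|_{L^p(\R^3)}&\le C\|v\|_{Q\rho},\label{emb2}\\
\|v\|_{L^\infty_v\dot H^t_h}&\le\|v\|_t+\|\pa_3v\|_t .\label{emb3}
\end{align}
\end{lemma}

\begin{proof}
Let $z=(-\Delta_h)^{t/2}v$. Minkowski's inequality and the Sobolev inequality on $\R$ give
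\[
\|z\|_{L^p_vL^2_h}\le\|z\|_{L^2_hL^p_v}\le C\big\||\pa_3|^\rho z\big\|_{L^2}.
\]
Since $|\xi_h|^t|\xi_3|^\rho\le\lambda^{t+\mu\rho}$, this proves \eqref{emb1}. Combining \eqref{emb1} for $t=2\rho$ with the embedding $\dot H^{2\rho}(\R^2)\subset L^p(\R^2)$ gives \eqref{emb2}. For \eqref{emb3}, integrate $\pa_3\|z\|_{L^2_h}^2$ in $x_3$ to get
\[
\sup_{x_3}\|z\|_{L^2_h}^2\le2\|z\|_{L^2}\|\pa_3z\|_{L^2}\le\big(\|v\|_t+\|\pa_3v\|_t\big)^2 . \qedhere
\]
\end{proof}

We use the standard product law in the plane \cite[Corollary 2.55]{BCD}: for $s,t\in(0,1)$,
\begin{equation}\label{prod1}
\|ab\|_{\dot H^{s+t-1}(\R^2)}\le C\|a\|_{\dot H^s(\R^2)}\|b\|_{\dot H^t(\R^2)} .
\end{equation}
It has the following borderline form.

\begin{lemma}
For $0\le s<1$ and $a,b\in H^\infty(\R^2)$,
\begin{equation}\label{prod2}
\|ab\|_{\dot H^s}\le C\big(\|\hat a\|_{L^1}+\|\na a\|_{L^2}\big)\|b\|_{\dot H^s}.
\end{equation}
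\end{lemma}

\begin{proof}
For $s=0$ this follows from $\|a\|_{L^\infty}\le C\|\hat a\|_{L^1}$. For $0<s<1$, the inequality $|\xi|^s\le|\xi-\eta|^s+|\eta|^s$ gives
\[
|\xi|^s|\widehat{ab}|\le C\,|\hat a|*\big(|\cdot|^s|\hat b|\big)+C\big(|\cdot|^s|\hat a|\big)*|\hat b| .
\]
By Young's inequality, the first term is bounded in $L^2$ by $C\|\hat a\|_{L^1}\|b\|_{\dot H^s}$. The second is a constant multiple of the Fourier transform of $a_1b_1$, where $\hat a_1=|\xi|^s|\hat a|$ and $\hat b_1=|\hat b|$. By \eqref{prod1},
\[
\|a_1b_1\|_{L^2}\le C\|a_1\|_{\dot H^{1-s}}\|b_1\|_{\dot H^s}=C\|\na a\|_{L^2}\|b\|_{\dot H^s}. \qedhere
\]
\end{proof}

\end{document}
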